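\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\bb}{\mathbf b}
\newcommand{\Mf}{M^{\mathrm f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\extr}{extr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The Vesterstr{\o}m--O'Brien theorem\\ beyond $\mu$-compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The convex hull $\co f$ of a function $f$ on a convex set $\A$ is the greatest convex function lying below $f$. It may be discontinuous even when $f$ is continuous and $\A$ is a compact subset of $\mathbb R^3$. The set $\A$ has the \emph{strong CE-property} if $\co f$ is continuous for all bounded continuous $f$. It has the \emph{CE-property} \cite{Lima} if this holds for all concave bounded continuous $f$. For compact sets, Vesterstr{\o}m \cite{Ves} connected these properties with the openness of barycenter maps. O'Brien \cite{Brien} then proved that both are equivalent to \emph{stability}, that is, to the openness of the midpoint map $\A\times\A\to\A$. See \cite{Pap,CP,Laraki} for later work.

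Shirokov \cite{Sh07} and Protasov and Shirokov \cite[Theorem 1]{PS} carried this theorem over to bounded separable $\mu$-compact sets, for which the barycenter map is proper. To our knowledge this has remained its most general form; see the survey \cite{Sh12}. Protasov and Shirokov showed that stability alone does not give the CE-properties, and conjectured that $\mu$-compactness is the limit of the theory. They also observed that the Hilbert ball has the strong CE-property without being $\mu$-compact, and asked which convex sets have this property \cite[Question 4]{PS}.

We answer this question, with no assumption of compactness, boundedness or separability (Theorem~\ref{strong}):
\begin{quote}
\emph{A closed convex subset of a Fr\'echet space has the strong CE-property if and only if it is stable and is $\mu$-compact at every point lying in a proper face.}
\end{quote}
We call the second condition \emph{boundary $\mu$-compactness}. It marks the exact range of the Vesterstr{\o}m--O'Brien theorem for bounded separable sets. On boundary $\mu$-compact sets the five properties in \cite[Theorem 1]{PS} are equivalent, and on any other set they cannot all hold. We also determine which implications between two of the five properties are true for arbitrary bounded separable sets (Theorem~\ref{main}). In particular, the CE-property implies stability for all sets with the Radon--Nikod\'ym property, but it does not do so in general.

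The paper has the following plan. Section~2 introduces $\mu$-compactness at a point and describes it for weakly compact sets. As a by-product, $\mu$-compact convex sets in reflexive spaces are compact, which answers \cite[Question 2]{PS}. Section~3 contains the two theorems, a precise form of the maximality conjecture, and the counterexamples. Section~4 gives applications to reflexive spaces, convex roofs and the trace class. In Section~5 we comment on unbounded sets and list what remains open.

\section{On boundary $\mu$-compact sets}

\subsection{Definitions and basic properties}

Throughout, $\A$ is a nonempty closed convex subset of a real Fr\'echet space. We fix a complete translation-invariant metric $d$ with convex balls. We write $C(\A)$ for the bounded continuous functions on $\A$, with the supremum norm, and $P(\A)$ for the convex functions in $C(\A)$. The set of finitely supported probability measures on $\A$ is $\Mf$, the barycenter of $\mu$ is $\bb(\mu)$, and $\Mf_x=\{\mu\in\Mf:\bb(\mu)=x\}$. It is convenient to work with the concave hull
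\[
\hat f(x)=-\co(-f)(x)=\sup\{\mu(f):\mu\in\Mf_x\},\qquad \mu(f)=\int f\,d\mu .
\]
Thus the strong CE-property means that $\hat f$ is continuous for all $f\in C(\A)$, and the CE-property means that $\hat g$ is continuous for all $g\in P(\A)$.

A surjection $\pi$ between metrizable spaces is open if and only if every sequence converging to a point $\pi(z)$ lifts to a sequence converging to $z$. We use this without comment.

We call $\A$ \emph{standard} if it is bounded and separable. Up to affine homeomorphism, these are the convex sets treated in Sections 2 and 3 of \cite{PS}. A standard set may be regarded as a subset of a separable Banach space, and we shall do so. Indeed, let $0\in\A$, let the seminorms $p_k$ define the topology, and choose $c_k>0$ with $\sum c_k\sup_\A p_k<\infty$. The norm $\sum c_kp_k$ on the span of $\A$ induces the original uniform structure on $\A$.

For a closed subset $E$ of a standard set $\A$, let $M(E)$ be the set of Borel probability measures on $E$ with the (metrizable) topology of weak convergence. Put $M_x(E)=\{\mu\in M(E):\bb(\mu)=x\}$ and $M_x=M_x(\A)$. The map $\bb$ is continuous. The set $\Mf_x$ is dense in $M_x$: cut $\A$ into finitely many Borel pieces, all of small diameter except one of small measure, and collapse each piece to its barycenter. Hence $\hat f(x)=\sup_{\mu\in M_x}\mu(f)$ for $f\in C(\A)$, and Jensen's inequality holds for functions in $P(\A)$.

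Let $\A$ be arbitrary again. The \emph{weight} of $y\in\A$ in $x\in\A$ is
\[
w(x,y)=\sup\{t\in[0,1): x\in ty+(1-t)\A\}.
\]
The admissible values of $t$ form an interval. Substituting one convex combination into another gives
\begin{equation}\label{weight}
w(x,u)\ \ge\ s\,w\bigl(x,\,su+(1-s)v\bigr),\qquad u,v\in\A,\quad s\in[0,1].
\end{equation}
A point $x$ is \emph{internal} if $w(x,y)>0$ for all $y\in\A$; equivalently, $x$ lies in no proper face of $\A$. We denote the set of all other points by $\partial\A$. For the unit ball of a Banach space this is the unit sphere. For the set of density operators in an infinite-dimensional Hilbert space it is the whole set.

\begin{lemma}\label{weights}
\textup{1)} If $x$ is internal and $K\subseteq\A$ is bounded, then $\inf_{y\in K}w(x,y)>0$.

\textup{2)} If $w(x,y)=0$ and $0<\eta<1$, then $y$ has an open neighborhood $U$ such that $\mu(U)<\eta$ for all $\mu\in\Mf_x$.
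\end{lemma}

\begin{proof}
1) Suppose that $y_k\in K$ and $w(x,y_k)<4^{-k}$. The point $y=\sum_{k\ge1}2^{-k}y_k$ belongs to $2^{-k}y_k+(1-2^{-k})\A$ for each $k$. By \eqref{weight}, $w(x,y)\le2^{-k}$ for all $k$, so $x$ is not internal.

2) Otherwise, for each $k$ some measure in $\Mf_x$ gives mass at least $\eta$ to the ball of radius $1/k$ about $y$. Balls are convex, so $x=\eta y_k+(1-\eta)z_k$ with $y_k,z_k\in\A$ and $y_k\to y$. Then $z_k$ converges too, and its limit lies in $\A$. Thus $w(x,y)\ge\eta$, a contradiction.
\end{proof}

Recall that a family of probability measures is \emph{tight} if for each $\eps>0$ some compact set has mass at least $1-\eps$ for all members of the family.

\begin{definition}
The set $\A$ is \emph{$\mu$-compact at $x\in\A$} if every sequence $\{\mu_n\}\subset\Mf$ with $\bb(\mu_n)\to x$ is tight. It is \emph{boundary $\mu$-compact} if it is $\mu$-compact at every point of $\partial\A$.
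\end{definition}

The next lemma is a form of a well-known tightness criterion, compare \cite[Lemma 2]{Sh08}.

\begin{lemma}\label{escape}
If a family $\mathcal F\subseteq\Mf$ is not tight, then there are $\eps>0$, measures $\mu_n\in\mathcal F$ and finite sets $F_n\subset\A$ such that
\begin{equation}\label{sep}
\mu_n(F_n)>\eps,\qquad d(F_n,F_m)>\eps\quad(n\ne m).
\end{equation}
A sequence satisfying \eqref{sep} has no tight subsequence.
\end{lemma}

\begin{proof}
Suppose that for each $\eps>0$ there is a finite set $K_\eps$ whose closed $\eps$-neighborhood $V_\eps$ in $\A$ has mass at least $1-\eps$ for all $\mu\in\mathcal F$. Then $\bigcap_{k\ge1}V_{\eps2^{-k}}$ is compact and has mass at least $1-\eps$, so $\mathcal F$ is tight. Hence there is $\eps>0$ such that, for each finite set $K$, some $\mu\in\mathcal F$ gives mass greater than $\eps$ to $\{y:d(y,K)>\eps\}$. Choose $\mu_n$ inductively with $K\supseteq F_1\cup\dots\cup F_{n-1}$, and let $F_n$ consist of the atoms of $\mu_n$ in this last set. For the final assertion, note that a compact set meets only finitely many $F_n$.
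\end{proof}

Each measure occurs only finitely often in a sequence satisfying \eqref{sep}. Therefore \emph{$\A$ fails to be $\mu$-compact at $x$ exactly when there is a sequence in $\Mf$ satisfying \eqref{sep} with $\bb(\mu_n)\to x$.}

Lemma~\ref{escape} also shows that $\A$ is $\mu$-compact at all its points if and only if $\Mf\cap\bb^{-1}(K)$ is tight for every compact $K\subseteq\A$. We then call $\A$ \emph{$\mu$-compact}. For standard sets this is the usual notion \cite[Proposition 1]{PS}. For general sets it is the $\tilde\mu$-compactness of \cite[Section 5]{PS}.

We also need a separation argument, in the spirit of \cite[Lemma 2.1]{Ves}.

\begin{lemma}\label{separation}
Let $\mu$ be a probability measure on $\A$, let $S_n$ be nonempty convex sets of probability measures on $\A$, and let $L\subseteq C(\A)$ be a linear subspace. Suppose that
\[
\liminf_{n}\ \sup_{\nu\in S_n}\nu(f)\ \ge\ \mu(f)\qquad\text{for all }f\in L.
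\]
Then for any $f_1,\dots,f_k\in L$ there are $\nu_n\in S_n$ with $\nu_n(f_j)\to\mu(f_j)$ for all $j$.
\end{lemma}

\begin{proof}
Put $\Phi(\nu)=(\nu(f_j))_{j\le k}\in\mathbb R^k$. Suppose that the distance from $\Phi(\mu)$ to the convex set $\Phi(S_n)$ is at least $\eps>0$ for infinitely many $n$. For these $n$ there are unit vectors $c_n$ with $\langle c_n,\Phi(\nu)\rangle\le\langle c_n,\Phi(\mu)\rangle-\eps$ for all $\nu\in S_n$. Let $c$ be a limit point of $\{c_n\}$. Since $\Phi$ is bounded, $f=\sum_jc^jf_j$ violates the hypothesis.
\end{proof}

\subsection{Examples}

If $\A$ is $\mu$-compact at $x$, then $\{h:x\pm h\in\A\}$ is compact, as the measures $\frac12(\delta_{x+h}+\delta_{x-h})$ show. Hence infinite-dimensional balls are never $\mu$-compact, and the unit balls of $c_0$ and $L_1[0,1]$ are not even boundary $\mu$-compact.

For weakly compact sets the new condition has a familiar form. A point $x\in\A$ is a \emph{point of continuity} if the identity map from the weak topology of $\A$ to the norm topology is continuous at $x$.

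\begin{proposition}\label{PC}
Let $\A$ be a standard subset of a Banach space.

\textup{1)} If $\A$ is $\mu$-compact at $x$, then $x$ is a point of continuity.

\textup{2)} If $\A$ is weakly compact, then it is boundary $\mu$-compact if and only if $\partial\A$ consists of points of continuity.
\end{proposition}

\begin{proof}
1) Suppose that $x$ is in the weak closure of $S=\{y\in\A:\|y-x\|>2\eps\}$. A closed ball of radius $\eps$ is weakly closed, and it misses either $x$ or $S$. So $x$ remains in the weak closure after finitely many such balls are removed from $S$. By Mazur's theorem we can choose $\mu_n\in\Mf$ inductively so that $\|\bb(\mu_n)-x\|<1/n$ and the support of $\mu_n$ is at distance greater than $\eps$ from all the earlier supports. This sequence is not tight.

2) Necessity follows from 1). For sufficiency, let $x\in\partial\A$ and suppose that $\{\mu_n\}$ satisfies \eqref{sep} with $\bb(\mu_n)\to x$. The weak topology of $\A$ is compact and metrizable, and it has the same Borel sets as the norm topology. Passing to a subsequence, we get $\mu\in M_x$ with $\mu_n(f)\to\mu(f)$ for all weakly continuous $f$.

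By Lemma~\ref{weights}, $\A\setminus\partial\A$ is the union of the closed convex sets
\[
I_k=\bigcap_{z\in\A}\bigl(k^{-1}z+(1-k^{-1})\A\bigr),\qquad k\ge2 .
\]
If $\mu(I_k)>0$, then the barycenter of the normalized restriction of $\mu$ to $I_k$ is an internal point with positive weight in $x$. By \eqref{weight} the point $x$ would be internal. Thus $\mu(\partial\A)=1$, and every $f\in C(\A)$ is weakly continuous at $\mu$-almost every point. By the portmanteau theorem, $\mu_n(f)\to\mu(f)$ for all $f\in C(\A)$. A convergent sequence in $M(\A)$ is tight, which contradicts Lemma~\ref{escape}.
\end{proof}

By part 1), the weak and norm topologies agree on a $\mu$-compact standard set. This gives the following extension of \cite[Proposition 14]{PS}, where the space is a Hilbert space.

\begin{corollary}
A $\mu$-compact standard subset of a reflexive Banach space is compact. In particular, this holds in $l_p$ and $L_p$ for $1<p<\infty$.
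\end{corollary}

\begin{remark}\label{interior}
Let $x=(a+b)/2$ and $x_n\to x$ in $\A$. The sequence lifts to pairs converging to $(a,b)$ in two trivial cases. If $x$ is extreme, take $(x_n,x_n)$. If $x$ is an interior point, move $a$ and $b$ slightly towards $x$ and translate both by $x_n-x$. So the unit ball of a strictly convex space is stable, as is well known.
\end{remark}

\section{The CE-properties of arbitrary closed convex sets}

\subsection{The strong CE-property}

\begin{theorem}\label{strong}
A closed convex subset $\A$ of a Fr\'echet space has the strong CE-property if and only if it is stable and boundary $\mu$-compact.
\end{theorem}

The proof treats the two semicontinuity properties of $\hat f$ separately. Lower semicontinuity is equivalent to stability. Upper semicontinuity at a point of $\partial\A$ is equivalent to $\mu$-compactness at that point. At internal points, upper semicontinuity follows from lower semicontinuity.

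\begin{proposition}\label{lsc}
The set $\A$ is stable if and only if $\hat f$ is lower semicontinuous for every $f\in C(\A)$. For standard $\A$ this is also equivalent to the openness of $\bb:M(\A)\to\A$.
\end{proposition}

For standard sets this is essentially contained in the arguments of \cite{Sh07,PS}. The proof below also covers unbounded sets.

\begin{proof}
Let $\A$ be stable, let $x_n\to x$, and let $\mu\in\Mf_x$ have $m$ atoms. Write $\mu$ as the average of $2^k$ probability measures, all but at most $m$ of which are Dirac measures. Let $a_j$ be their barycenters. Then
\[
x=2^{-k}\sum_ja_j,\qquad 2^{-k}\sum_jf(a_j)\ \ge\ \mu(f)-2^{1-k}m\|f\| .
\]
Repeated use of stability gives $x_n=2^{-k}\sum_ja_{j,n}$ with $a_{j,n}\to a_j$. Letting first $n$ and then $k$ tend to infinity, we obtain $\liminf\hat f(x_n)\ge\mu(f)$. So $\hat f$ is lower semicontinuous.

Conversely, let all the functions $\hat f$ be lower semicontinuous. Let $x_n\to x=(a+b)/2$ with $a\ne b$; the case $a=b$ is trivial. Fix $\delta\in(0,\frac12)$ and disjoint open balls $U,V$ about $a,b$. Take continuous functions $f_1,f_2:\A\to[0,1]$ that vanish outside $U,V$ respectively and satisfy $f_1(a)=f_2(b)=1$. Apply Lemma~\ref{separation} with $S_n=\Mf_{x_n}$ and $\mu=\frac12(\delta_a+\delta_b)$. For large $n$ we get $\nu_n\in\Mf_{x_n}$ with $\nu_n(U),\nu_n(V)>\frac12-\delta$. Hence
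\[
x_n=(\tfrac12-\delta)(u_n+v_n)+2\delta r_n,\qquad u_n\in U\cap\A,\quad v_n\in V\cap\A,\quad r_n\in\A .
\]
The points $a_n=(1-2\delta)u_n+2\delta r_n$ and $b_n=(1-2\delta)v_n+2\delta r_n$ lie in $\A$ and have midpoint $x_n$. Moreover,
\[
a_n-a=(x_n-x)+(\tfrac12-\delta)\bigl((u_n-a)-(v_n-b)\bigr)-\delta(a-b),
\]
and a symmetric formula holds for $b_n-b$. If $\delta$, $U$ and $V$ are small enough, then $(a_n,b_n)$ lies in a prescribed neighborhood of $(a,b)$ for all large $n$. So $\A$ is stable.

Finally, let $\A$ be standard. If $\bb$ is open, then $\hat f(x)=\sup_{M_x}\mu(f)$ is lower semicontinuous. The converse is Lemma~\ref{separation} with $L=C(\A)$, $S_n=\Mf_{x_n}$ and an arbitrary $\mu\in M_x$.
\end{proof}

The first part of the next proposition is the key step. It uses an escaping sequence of measures, as do \cite[Proposition 7]{PS} and \cite{Sh08}. There the set $M_x$ is assumed to be compact, so that its members cannot follow the escaping mass. Here we need no such assumption, because we push the escaping atoms off the face generated by $x$.

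\begin{proposition}\label{usc}
\textup{1)} Let $x\in\partial\A$. If $\hat f$ is upper semicontinuous at $x$ for every $f\in C(\A)$, then $\A$ is $\mu$-compact at $x$.

\textup{2)} If $\A$ is $\mu$-compact at $x$, then $\hat f$ is upper semicontinuous at $x$ for every $f\in C(\A)$.

\textup{3)} If $x$ is internal, then every bounded concave function $\psi$ on $\A$ that is lower semicontinuous at $x$ is continuous at $x$.
\end{proposition}

\begin{proof}
1) Suppose that $\mu_n$, $F_n$ and $\eps<1$ satisfy \eqref{sep} and that $\bb(\mu_n)\to x$. Choose $y\in\A$ with $w(x,y)=0$. Put $T_nz=(1-t_n)z+t_ny$, where $t_n\in(0,1)$ is so small that $T_n$ moves each point of $F_n$ by less than $\eps/4$ and moves $\bb(\mu_n)$ by less than $1/n$. Let $\nu_n$ and $G_n$ be the images of $\mu_n$ and $F_n$ under $T_n$. Then
\[
\bb(\nu_n)\to x,\qquad \nu_n(G_n)>\eps,\qquad d(G_n,G_m)>\eps/2\quad(n\ne m).
\]
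In particular, the countable set $G=\bigcup_nG_n=\{s_1,s_2,\dots\}$ is closed.

For $s\in G_n$, inequality \eqref{weight} gives $t_nw(x,s)\le w(x,y)=0$. So by Lemma~\ref{weights} each $s_j$ has an open neighborhood $U_j$ with $\mu(U_j)<\eps2^{-j-1}$ for all $\mu\in\Mf_x$. By Urysohn's lemma there is a continuous $f:\A\to[0,1]$ that equals $1$ on $G$ and vanishes outside $\bigcup_jU_j$. Then $\hat f(x)\le\eps/2$, whereas $\hat f(\bb(\nu_n))\ge\nu_n(G_n)>\eps$ for all $n$. This is a contradiction.

2) Let $x_n\to x$, $\mu_n\in\Mf_{x_n}$ and $\mu_n(f)\to\ell$. It suffices to prove that $\hat f(x)\ge\ell$. Fix $\delta\in(0,1)$ and a compact set $K\subseteq\A$ with $\mu_n(K)>1-\delta$ for all $n$. Cover $K$ by closed balls $B_1,\dots,B_m$ such that $f$ oscillates by less than $\delta$ on each $B_i\cap\A$. Partition $K$ into nonempty sets $K_i\subseteq B_i$, discarding superfluous balls. The closed convex hull $C_i$ of $K_i$ is a compact subset of $B_i\cap\A$.

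Put $\lambda_{i,n}=(1-\delta)\mu_n(K_i)/\mu_n(K)$. Let $a_{i,n}\in C_i$ be the barycenter of the normalized restriction of $\mu_n$ to $K_i$, or any point of $C_i$ if $\mu_n(K_i)=0$. The measure $\mu_n-(1-\delta)\mu_n|_K/\mu_n(K)$ is nonnegative and has mass $\delta$. Therefore, for some $r_n\in\A$,
\[
x_n=\sum_i\lambda_{i,n}a_{i,n}+\delta r_n,\qquad
\mu_n(f)\le\sum_i\lambda_{i,n}f(a_{i,n})+\delta+\delta\|f\| .
\]
Along a subsequence, $\lambda_{i,n}\to\lambda_i$ and $a_{i,n}\to a_i$ for all $i$. The first equality then forces $r_n$ to converge to some $r\in\A$. Thus $x=\sum_i\lambda_ia_i+\delta r$, and $\hat f(x)\ge\ell-\delta-2\delta\|f\|$. Now let $\delta\to0$.

3) Let $x_n\to x$. By Lemma~\ref{weights} there is $c\in(0,1)$ such that $x=cx_n+(1-c)z_n$ with $z_n\in\A$ for all $n$. Clearly $z_n\to x$. By concavity,
\[
c\limsup\psi(x_n)\ \le\ \psi(x)-(1-c)\liminf\psi(z_n)\ \le\ c\,\psi(x).\qedhere
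\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
If every $\hat f$ is continuous, then $\A$ is stable by Proposition~\ref{lsc} and boundary $\mu$-compact by part 1) of Proposition~\ref{usc}. Conversely, stability makes every $\hat f$ lower semicontinuous. Parts 2) and 3) of Proposition~\ref{usc} then give continuity on $\partial\A$ and on its complement.
\end{proof}

Infinite-dimensional balls can be boundary $\mu$-compact, so the maximality conjecture of \cite[Section 3]{PS} is not true literally. It becomes true if the class of sets is required to be closed under multiplication by a segment.

\begin{corollary}\label{product}
The set $\A\times[0,1]$ has the strong CE-property if and only if $\A$ is stable and $\mu$-compact. Consequently, if a class of closed convex sets is closed under multiplication by $[0,1]$, and stability implies the strong CE-property within this class, then all its stable members are $\mu$-compact.
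\end{corollary}

\begin{proof}
Stability and $\mu$-compactness pass from $\A$ to $\A\times[0,1]$. Conversely, the face $\A\times\{0\}$ inherits stability from $\A\times[0,1]$, and it is contained in $\partial(\A\times[0,1])$. Apply Theorem~\ref{strong}.
\end{proof}

\subsection{The Vesterstr{\o}m--O'Brien theorem}

In this subsection $\A$ is standard. Consider the five properties from \cite[Theorem 1]{PS}:
\begin{enumerate}[(i)]
\item $\A$ is stable;
\item the map $\bb:M(\A)\to\A$ is open;
\item the map $\bb:M(\overline{\extr\A})\to\A$ is open and surjective;
\item $\A$ has the strong CE-property;
\item $\A$ has the CE-property.
\end{enumerate}
Surjectivity in (iii) is automatic for $\mu$-compact sets. In general it has to be required, since $\A$ may have no extreme points.

\begin{theorem}\label{main}
Let $\A$ be a standard set.

\textup{1)} If $\A$ is boundary $\mu$-compact, then properties \textup{(i)--(v)} are equivalent. If it is not, then \textup{(iv)} fails.

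\textup{2)} In all cases
\[
\mathrm{(v)}\ \Leftarrow\ \mathrm{(iv)}\ \Rightarrow\ \mathrm{(iii)}\ \Rightarrow\ \mathrm{(ii)}\ \Leftrightarrow\ \mathrm{(i)}.
\]
No implication between two of the five properties holds for all standard sets unless it follows from these.

\textup{3)} If $\bb$ maps $M(\overline{\extr\A})$ onto $\A$, in particular if $\A$ is a set with the Radon--Nikod\'ym property in a Banach space, then
\[
\mathrm{(iv)}\ \Rightarrow\ \mathrm{(v)}\ \Rightarrow\ \mathrm{(iii)}\ \Rightarrow\ \mathrm{(ii)}\ \Leftrightarrow\ \mathrm{(i)}.
\]
None of the three one-sided arrows can be reversed, even for subsets of a Hilbert space.
\end{theorem}

We first draw some consequences from the CE-property alone.

\begin{proposition}\label{CE}
Let $\A$ be a standard set with the CE-property, and let $E=\extr\A$.

\textup{1)} The set $E$ is closed.

\textup{2)} If $M_x$ is compact, then $M_x(E)\neq\emptyset$ and $\A$ is $\mu$-compact at $x$.

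\textup{3)} If $\bb:M(E)\to\A$ is surjective, then it is open.
\end{proposition}

\begin{proof}
1) If $x\in E$, then $\Mf_x=\{\delta_x\}$, so $\hat f=f$ on $E$ for every $f$. Take norm-one functionals $\varphi_k$ separating the points of $\A$, and put $q=\sum_k2^{-k}\varphi_k^2$. This function belongs to $P(\A)$ and is strictly convex. Hence $E=\{\hat q=q\}$, and this set is closed.

2) Let $\mu$ maximize $\mu(q)$ over $M_x$. Jensen's inequality for the continuous concave function $\hat q$ gives $\mu(\hat q)\le\hat q(x)=\mu(q)$. Since $\hat q\ge q$, we get $\mu(E)=1$.

Next suppose that $\{\mu_n\}$ satisfies \eqref{sep} with $\bb(\mu_n)\to x$. Given $\delta>0$, Prokhorov's theorem provides a compact set $K\subseteq\A$ with $\mu(K)>1-\delta$ for all $\mu\in M_x$. We may take $K$ convex. Then $g=d(\cdot,K)$ belongs to $P(\A)$, and $\hat g(x)\le\delta\operatorname{diam}\A$. The set $\{g\le\eps/4\}$ is covered by finitely many balls of radius $\eps/2$, so it meets only finitely many $F_n$. Thus $\hat g(\bb(\mu_n))\ge\eps^2/4$ for large $n$. For small $\delta$ this contradicts the continuity of $\hat g$.

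3) Let $g\in P(\A)$. Replacing each atom of a measure in $\Mf_x$ by a representing measure on $E$ does not decrease the integral of $g$. Hence
\begin{equation}\label{onE}
\hat g(x)=\sup_{\nu\in M_x(E)}\nu(g).
\end{equation}
Put $L=P(\A)-P(\A)$, and let $f=g_1-g_2$ with $g_1,g_2\in P(\A)$. By the CE-property the function $g=g_1-\hat g_2$ belongs to $P(\A)$, and it coincides with $f$ on $E$. By \eqref{onE}, $\sup_{\nu\in M_x(E)}\nu(f)=\hat g(x)$, which is continuous in $x$. So Lemma~\ref{separation} applies to any $\mu\in M(E)$, with $S_n=M_{x_n}(E)$ for any sequence $x_n\to\bb(\mu)$.

It remains to check that the functionals $\nu\mapsto\nu(f)$, $f\in L$, generate the topology of $M(\A)$. The sets $\{\nu:\nu(U)>t\}$, with $U$ open, form a subbase of this topology. Let $\mu(U)>t$, and take a compact $K\subseteq U$ with $\mu(K)>t$. Choose $r>0$ such that the $2r$-neighborhood of $K$ in $\A$ lies in $U$, and let $\{c_j\}$ be a finite $r$-net in $K$. The space $L$ is a vector lattice containing the constants and the functions $\|\cdot-c_j\|$. So it contains
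\[
f(y)=\max_j\ \min\bigl\{1,\ (2-\|y-c_j\|/r)_+\bigr\}.
\]
Since $1_K\le f\le1_U$, the set $\{\nu:\nu(f)>t\}$ contains $\mu$ and is contained in $\{\nu:\nu(U)>t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (iv)$\Rightarrow$(v) is trivial, and (i)$\Leftrightarrow$(ii) is part of Proposition~\ref{lsc}.

For (iii)$\Rightarrow$(i) we argue as in \cite{PS}. Put $E=\overline{\extr\A}$. By Eifler's theorem \cite[Theorem 2.4]{Eifler}, the midpoint map of $M(E)$ is open whenever $E$ is a complete separable metric space. Let $x_n\to(a+b)/2$, and take $\alpha\in M_a(E)$ and $\beta\in M_b(E)$. By (iii) there are $\mu_n\in M_{x_n}(E)$ converging to $(\alpha+\beta)/2$. Write $\mu_n=(\alpha_n+\beta_n)/2$ with $\alpha_n\to\alpha$ and $\beta_n\to\beta$, and pass to barycenters.

Under the hypothesis of 3), the implication (v)$\Rightarrow$(iii) is Proposition~\ref{CE}. This hypothesis holds for sets with the Radon--Nikod\'ym property. Indeed, by Edgar's theorem, each point of a separable closed bounded convex set with this property is the barycenter of a probability measure carried by the extreme points (\cite{Edgar}, \cite[Chapter 6]{Bourgin}).

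Now let $\A$ be boundary $\mu$-compact; we may assume that it is not a single point. Theorem~\ref{strong} gives (i)$\Rightarrow$(iv). Suppose that (v) holds. For $x\in\partial\A$ the set $\Mf_x$ is tight by Lemma~\ref{escape}, so its closure $M_x$ is compact. By Proposition~\ref{CE}, the convex set $\bb(M(\extr\A))$ contains $\partial\A$. Every point of $\A$ lies on a maximal segment $[u,v]\subseteq\A$ with $u\ne v$. Since $w(u,v)=w(v,u)=0$, the endpoints belong to $\partial\A$. Thus $\bb(M(\extr\A))=\A$, and (iii) follows from Proposition~\ref{CE}. This proves the equivalence in 1).

By Theorem~\ref{strong}, property (iv) implies boundary $\mu$-compactness. This gives the second assertion of 1), and also (iv)$\Rightarrow$(iii) for every standard set.

The negative assertions follow from the four examples in Subsection~\ref{counter}. They show, in this order, that (i)$\not\Rightarrow$(iii), (iii)$\not\Rightarrow$(v), (v)$\not\Rightarrow$(iv) and (v)$\not\Rightarrow$(i). The first three lie in a Hilbert space.
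\end{proof}

We can also say exactly when O'Brien's passage from the CE-property to the strong CE-property is valid.

\begin{corollary}
A standard set has the strong CE-property if and only if it has the CE-property and $M_x$ is compact for every $x\in\partial\A$. In particular, the two properties are equivalent for pointwise $\mu$-compact sets, that is, for sets in which every $M_x$ is compact.
\end{corollary}

\begin{proof}
Necessity was shown in the proof of Theorem~\ref{main}. For sufficiency, $\A$ is boundary $\mu$-compact by Proposition~\ref{CE}, so part 1) of Theorem~\ref{main} applies.
\end{proof}

\subsection{Counterexamples}\label{counter}

Let $\mathcal B$ be the unit ball of $l_2$, and let $\{e_n\}$ be the canonical basis.

\begin{example}[{\cite[Proposition 18]{PS}}]
The simplex $\{x\in l_2:x\ge0,\ \sum_ix^i\le1\}$ has property (i) but not (iii).
\end{example}

\begin{example}
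\emph{Let $\mathcal D$ be the closed unit disc in $\mathbb R^2$. The set $\A=\mathcal D\times\mathcal B$ has property \textup{(iii)} but not \textup{(v)}.}

It is stable, being a product of stable sets (Remark~\ref{interior}). In the norm of $\mathbb R^2\oplus_2l_2$, its extreme points form the closed set $E=\{y\in\A:\|y\|^2=2\}$. Every $y\in\A$ is the barycenter of a measure $\sigma_y$ on $E$ with at most four atoms, and $\int\|z-y\|^2\sigma_y(dz)=2-\|y\|^2$. Let $\mu\in M(E)$ and $x_n\to\bb(\mu)$. By (ii) and density there are $\nu_n\in\Mf_{x_n}$ converging to $\mu$. Put $\mu_n=\int\sigma_y\,\nu_n(dy)\in M_{x_n}(E)$. For every $1$-Lipschitz function $f$,
\[
|\mu_n(f)-\nu_n(f)|^2\ \le\ \int(2-\|y\|^2)\,\nu_n(dy)\ \to\ 0 .
\]
So $\mu_n\to\mu$, and (iii) holds.

Now take points $s_n\to s_0$ on the unit circle with $s_n\ne s_0$, and put
\[
g(s,v)=\sup_{n\ge1}\Bigl(v^n-\frac{1-\langle s,s_n\rangle}{1-\langle s_0,s_n\rangle}\Bigr)_+,\qquad (s,v)\in\A .
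\]
This function is convex and takes values in $[0,1]$. It is continuous, because the terms with $n>N$ do not exceed $\sup_{n>N}|v^n|$, which is uniformly small near any given point for large $N$. It vanishes on the face $\{s_0\}\times\mathcal B$, so $\hat g(s_0,0)=0$. On the other hand, $\hat g(s_n,0)\ge\frac12g(s_n,e_n)=\frac12$. Thus (v) fails.
\end{example}

\begin{example}
\emph{The set $\A=\{(t,tu):0\le t\le1,\ u\in\mathcal B\}$ has property \textup{(v)} but not \textup{(iv)}.}

Let $g\in P(\A)$, and let $G$ be the concave hull of $g(1,\cdot)$ on $\mathcal B$. The function $G$ is continuous by \cite[Remark 3]{PS}, or by Corollary~\ref{reflexive} below. The function
\[
(t,tu)\mapsto tG(u)+(1-t)g(0,0)
\]
is continuous and concave, and it lies between $g$ and $\hat g$. So it equals $\hat g$, and (v) holds. The point $(1,0)\in\partial\A$ is the midpoint of $(1,\pm e_n)$ for every $n$. Hence $\A$ is not boundary $\mu$-compact, and (iv) fails.
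\end{example}

In the last example we weaken the norm on the simplex of probability densities. The new norm destroys stability, but all bounded affine functions stay continuous. The construction is suggested by the theory of Tauberian operators \cite{KW,JNST}, in which the quotient of $L_1$ by the span of the Rademacher functions is a known example (see also \cite{Nasseri}). We use no results from that theory.

\begin{example}
\emph{There is a standard set that has the CE-property and is not stable.}

Let $r_1,r_2,\dots$ be the Rademacher functions on $[0,1]$. For $c\in l_2$ put $Jc=\sum_kc_kr_k$ and $|c|=\sup_k|c_k|/k$. By Khintchine's inequality, $J$ is an isomorphic embedding of $l_2$ into $L_1=L_1[0,1]$. Define a seminorm on $L_1$ by
\[
N(p)=\inf_{c\in l_2}\bigl(\|p-Jc\|_1+|c|\bigr).
\]
Then $N\le\|\cdot\|_1$ and $N(r_n)\le1/n$. Moreover,
\begin{equation}\label{taub}
\sup_n\|p_n\|_1<\infty\ \text{ and }\ N(p_n)\to0\quad\Longrightarrow\quad p_n\to0\ \text{ weakly in }L_1 .
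\end{equation}
Indeed, write $p_n=u_n+Jc^{(n)}$ with $\|u_n\|_1\to0$ and $|c^{(n)}|\to0$. The sequence $c^{(n)}$ is bounded in $l_2$ and tends to zero coordinatewise, so it tends to zero weakly. In particular, $N$ is a norm. Let
\[
\A=\Bigl\{p\in L_1:\ p\ge0,\ \int p=1\Bigr\},
\]
regarded as a subset of the completion of $(L_1,N)$. It is convex, bounded and separable.

\emph{The set $\A$ is closed.} Take an $N$-Cauchy sequence $\{p_n\}$ in $\A$. After passing to a subsequence, we have $p_{n+1}-p_n=u_n+Jc^{(n)}$ with $\sum_n(\|u_n\|_1+|c^{(n)}|)<\infty$. The series $\sum u_n$ converges in $L_1$ to some $u$. The partial sums of $\sum c^{(n)}$ are Cauchy for $|\cdot|$. They are also bounded in $l_2$, because their images under $J$ are bounded in $L_1$. So they converge to some $c\in l_2$, both for $|\cdot|$ and weakly in $l_2$. Thus $p_n$ converges to $p=p_1+u+Jc$, both for $N$ and weakly in $L_1$. The weak convergence gives $p\in\A$.

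\emph{The set $\A$ has the CE-property.} Let $g\in P(\A)$. We show first that $\hat g$ is affine. Let $p=\lambda p'+(1-\lambda)p''$ with $0<\lambda<1$, and choose a measurable $\theta$ with $0\le\theta\le1$ and $\theta p=\lambda p'$. Given a finite convex decomposition $p=\sum_i\pi_iq_i$, write
\[
\theta q_i=\alpha_iq_i',\qquad(1-\theta)q_i=(1-\alpha_i)q_i'',\qquad q_i',q_i''\in\A,\quad\alpha_i=\int\theta q_i .
\]
Then $\lambda p'=\sum_i\pi_i\alpha_iq_i'$ and $(1-\lambda)p''=\sum_i\pi_i(1-\alpha_i)q_i''$. The convexity of $g$ gives
\[
\sum_i\pi_ig(q_i)\ \le\ \lambda\hat g(p')+(1-\lambda)\hat g(p'').
\]
So $\hat g$ is convex as well as concave. A bounded affine function on $\A$ extends to a bounded linear functional on $L_1$. By \eqref{taub}, $\hat g$ is therefore $N$-continuous on $\A$.

\emph{The set $\A$ is not stable.} The points $p_n=1+r_n$ of $\A$ converge to $1=(a+b)/2$, where $a=1+r_1$ and $b=1-r_1$. Suppose that $p_n=(a_n+b_n)/2$ with $a_n\to a$ and $b_n\to b$ in $\A$. Let $I=\{r_1=1\}$, so that $ap_n=1_I(a_n+b_n)$. By \eqref{taub},
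\[
\|a_n-ap_n\|_1=\int_{[0,1]\setminus I}a_n+\int_Ib_n\ \to\ \int_{[0,1]\setminus I}a+\int_Ib=0 .
\]
Hence $ap_n-a=r_n+r_1r_n$ tends to zero for $N$, and so $N(r_1r_n)\to0$. But for $n\ge2$ the function $r_1r_n$ is orthogonal to every $r_k$. Consequently
\[
\|r_1r_n-Jc\|_1\ \ge\ \int(r_1r_n-Jc)\,r_1r_n=1\qquad\text{for all }c\in l_2 ,
\]
and $N(r_1r_n)\ge1$. This is a contradiction.
\end{example}

\section{Applications}

In reflexive spaces, Theorem~\ref{strong}, Proposition~\ref{PC} and Remark~\ref{interior} give a criterion that does not involve measures.

\begin{corollary}\label{reflexive}
A standard subset $\A$ of a reflexive Banach space has the strong CE-property if and only if it is stable and $\partial\A$ consists of points of continuity. In particular, the unit ball of a separable uniformly convex space has properties \textup{(i)--(v)}.
\end{corollary}

The continuity of convex roofs, which is the main use of the theory in \cite{Sh07,PS}, extends to the new class.

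\begin{corollary}
Let $\A$ be a stable boundary $\mu$-compact standard set, and let $E=\extr\A$. For every bounded continuous function $f$ on $E$, the function $R(x)=\inf_{\mu\in M_x(E)}\mu(f)$ is a continuous convex extension of $f$ to $\A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{CE}, the set $E$ is closed and (iii) holds. So $R$ is a bounded convex upper semicontinuous extension of $f$. It is continuous at internal points by part 3) of Proposition~\ref{usc}. Let $x_n\to x\in\partial\A$ and $\mu_n\in M_{x_n}(E)$. Approximating $\mu_n$ by measures from $\Mf_{x_n}$, we see that $\{\mu_n\}$ is relatively compact. Its limit points lie in $M_x(E)$. Hence $R$ is lower semicontinuous at $x$.
\end{proof}

Here is an example related to quantum theory. Let $\mathcal H$ be a separable infinite-dimensional Hilbert space, and let $\mathcal T$ be the set of self-adjoint operators $T$ on $\mathcal H$ with trace norm $\|T\|_1\le1$. This set is neither $\mu$-compact nor weakly compact.

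\begin{proposition}
The set $\mathcal T$ has properties \textup{(i)--(v)}.
\end{proposition}

\begin{proof}
The set of density operators on $\mathcal H\oplus\mathcal H\oplus\mathbb C$ is stable and $\mu$-compact \cite[Section 4]{PS}. The block-diagonal ones, written $(\rho,\sigma,t)$, form a closed subset $\Sigma$, which is the range of a continuous affine retraction. Hence $\Sigma$ is stable and $\mu$-compact too. The continuous affine map $\pi(\rho,\sigma,t)=\rho-\sigma$ takes $\Sigma$ onto $\mathcal T$.

Let $\|T\|_1=1$ and $\pi(\rho_n,\sigma_n,t_n)\to T$. We claim that $(\rho_n,\sigma_n,t_n)\to(T_+,T_-,0)$. Let $P$ be the support projection of $T_+$, and let $Q=I-P$. Then
\[
\Tr P\rho_n+\Tr Q\sigma_n\ \ge\ \Tr(P-Q)(\rho_n-\sigma_n)\ \to\ 1 .
\]
So $\Tr Q\rho_n$, $\Tr P\sigma_n$ and $t_n$ tend to zero. By the Cauchy--Schwarz inequality, so do $\|Q\rho_n\|_1$ and $\|P\sigma_n\|_1$. Thus $\rho_n=P(\rho_n-\sigma_n)+Q\rho_n+P\sigma_n\to T_+$, and the claim follows.

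Lift the atoms of measures with barycenters tending to $T$ to $\Sigma$ in any way. By the claim, the barycenters of the lifted measures converge. So the lifted measures are tight, and so are the original ones. Hence $\mathcal T$ is boundary $\mu$-compact.

Similarly, let $T_n\to T=(a+b)/2$, and lift $T_n$, $a$ and $b$ to $\Sigma$. By the claim, the lifts of $T_n$ converge to the midpoint of the lifts of $a$ and $b$. The stability of $\Sigma$ then provides decompositions of $T_n$ converging to $(a,b)$. Points with $\|T\|_1<1$ are covered by Remark~\ref{interior}. So $\mathcal T$ is stable, and Theorem~\ref{main} applies.
\end{proof}

\section{Possible generalizations and open questions}

Question 1 of \cite{PS} asks how much of the theory holds for unbounded $\mu$-compact sets. By Theorem~\ref{strong}, the equivalence of (i) and (iv) holds for all such sets in Fr\'echet spaces.

The implication (v)$\Rightarrow$(i) does not hold for them, even in $\mathbb R^4$. On a closed convex cone a bounded convex function $g$ is nonincreasing along rays, so $\hat g\le g(0)$. Also $\hat g(x)\ge(1-t)g(0)+tg(x/t)$ for $0<t<1$. Hence $\hat g\equiv g(0)$, and every cone has the CE-property. Now take the cone over a compact convex subset of $\mathbb R^3$ whose extreme points do not form a closed set. This cone is $\mu$-compact \cite[Lemma 3]{PS}. It is not stable, since a sequence of points on extreme rays converges to a point on no extreme ray.

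Theorem~\ref{main} locates the CE-property among the other four properties, but we have no geometric description of it comparable to Theorem~\ref{strong}.

\begin{question}
Which standard sets have the CE-property?
\end{question}

\begin{question}
Suppose that in a separable Banach space every standard set with the CE-property is stable. Must the space have the Radon--Nikod\'ym property? The converse is part of Theorem~\ref{main}.
\end{question}

The proof of part 1) of Proposition~\ref{usc} relies on sequences and on the metric, whereas O'Brien's theorem covers all compact convex sets.

\begin{question}
Is there a version of Theorem~\ref{strong} for complete convex sets that are not metrizable?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bourgin} R.D.~Bourgin, \emph{Geometric aspects of convex sets with the Radon--Nikod\'ym property}, Lecture Notes in Math. 993, Springer, 1983.

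\bibitem{CP} A.~Clausing, S.~Papadopoulou, Stable convex sets and extremal operators, \emph{Math. Ann.} 231 (1978), 193--203.

\bibitem{Edgar} G.A.~Edgar, A noncompact Choquet theorem, \emph{Proc. Amer. Math. Soc.} 49 (1975), 354--358.

\bibitem{Eifler} L.Q.~Eifler, Open mapping theorems for probability measures on metric spaces, \emph{Pacific J. Math.} 66 (1976), 89--97.

\bibitem{JNST} W.B.~Johnson, A.B.~Nasseri, G.~Schechtman, T.~Tkocz, Injective Tauberian operators on $L_1$ and operators with dense range on $\ell_\infty$, arXiv:1408.1443.

\bibitem{KW} N.~Kalton, A.~Wilansky, Tauberian operators on Banach spaces, \emph{Proc. Amer. Math. Soc.} 57 (1976), 251--255.

\bibitem{Laraki} R.~Laraki, On the regularity of the convexification operator on a compact set, \emph{J. Convex Anal.} 11 (2004), 209--234.

\bibitem{Lima} \AA.~Lima, On continuous convex functions and split faces, \emph{Proc. London Math. Soc.} 25 (1972), 27--40.

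\bibitem{Nasseri} A.B.~Nasseri, The Rademacher quotient of $L^1$ embeds into $L^1$ and its weak Calkin algebra is uniformly incompressible, arXiv:2609.26984.

\bibitem{Brien} R.C.~O'Brien, On the openness of the barycentre map, \emph{Math. Ann.} 223 (1976), 207--212.

\bibitem{Pap} S.~Papadopoulou, On the geometry of stable compact convex sets, \emph{Math. Ann.} 229 (1977), 193--200.

\bibitem{PS} V.Yu.~Protasov, M.E.~Shirokov, Generalized compactness in linear spaces and its applications, \emph{Sb. Math.} 200:5 (2009), 697--722; arXiv:1002.3610.

\bibitem{Sh07} M.E.~Shirokov, On the strong CE-property of convex sets, \emph{Mat. Zametki} 82:3 (2007), 441--458.

\bibitem{Sh08} M.E.~Shirokov, Characterization of convex $\mu$-compact sets, \emph{Russian Math. Surveys} 63:5 (2008); arXiv:1004.3792.

\bibitem{Sh12} M.E.~Shirokov, Stability of convex sets and applications, \emph{Izv. Math.} 76:4 (2012), 840--856.

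\bibitem{Ves} J.~Vesterstr{\o}m, On open maps, compact convex sets, and operator algebras, \emph{J. London Math. Soc.} 6 (1973), 289--297.

\end{thebibliography}

\end{document}
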